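\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\dd}{\, \mathrm{d}}

\numberwithin{equation}{section}

\title[A short proof of velocity decay for hard potentials]{A short proof of velocity decay for the Boltzmann equation with hard potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cameron and Snelson proved that solutions of the inhomogeneous non-cutoff Boltzmann equation with $\gamma+2s>2$ generate pointwise polynomial decay in velocity, as long as their hydrodynamic quantities stay under control. We give a short proof of their theorem. It rests on one estimate for the collision operator at a maximum of $|v|^qf$, whose sign comes from the inequality $\cos^p\alpha+\sin^p\alpha<1$ for $p>2$. The only outside input is Silvestre's $L^\infty$ bound. The proof also gives an explicit range of decay exponents, independent of the hydrodynamic bounds.
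\end{abstract}

\maketitle

\section{Introduction}

The distribution $f(t,x,v)\geq 0$ of positions and velocities in a dilute gas is governed by the Boltzmann equation
\begin{equation}\label{e:boltzmann}
\partial_t f+v\cdot\nabla_x f=Q(f,f),\qquad (t,x,v)\in[0,1]\times\T^d\times\R^d,\quad d\geq 2.
\end{equation}
The collision operator acts in the velocity variable by
\begin{equation}\label{e:Q}
Q(f,f)(v)=\int_{\R^d}\int_{\Sph^{d-1}}\big(f(v_*')f(v')-f(v_*)f(v)\big)\,|v-v_*|^\gamma\, b(\cos\theta)\dd\sigma\dd v_*,
\end{equation}
where
\[
v'=\frac{v+v_*}{2}+\frac{|v-v_*|}{2}\sigma,\qquad v_*'=\frac{v+v_*}{2}-\frac{|v-v_*|}{2}\sigma,\qquad \cos\theta=\frac{v-v_*}{|v-v_*|}\cdot\sigma .
\]
We work without angular cutoff: $b(\cos\theta)$ lies between two positive multiples of $(\sin(\theta/2))^{-(d-1)-2s}$ for $\theta\in(0,\pi]$. As usual, \eqref{e:Q} is a principal value, namely the limit as $\varepsilon\to0$ of the integrals over $\varepsilon<\theta<\pi-\varepsilon$. The parameters are those of \emph{hard potentials},
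\[
\gamma\in(0,2),\qquad s\in(0,1),\qquad \kappa:=\gamma+2s>2 .
\]
Note that $\kappa<4$. A \emph{classical solution} is a continuous function, differentiable in $(t,x)$ and twice differentiable in $v$, that satisfies \eqref{e:boltzmann} pointwise.

Our subject is the behavior of $f$ for large $|v|$ when, for all $(t,x)\in[0,1]\times\T^d$,
\begin{equation}\label{e:hydro}
0<m_0\leq\int_{\R^d}f\dd v\leq M_0,\qquad \int_{\R^d}f|v|^2\dd v\leq E_0,\qquad \int_{\R^d}f\log f\dd v\leq H_0 .
\end{equation}
Three results under these assumptions form the background.
\begin{itemize}
\item Silvestre \cite{Sil} showed that $f$ is bounded in $L^\infty$ at positive times.
\item Imbert, Mouhot and Silvestre \cite{IMS} proved the generation of pointwise polynomial decay for $\gamma>0$ and $\gamma+2s\leq2$. Such decay is one step in the conditional $C^\infty$ estimates of Imbert and Silvestre \cite{IS}.
\item Cameron and Snelson \cite{CS} treated the case $\gamma+2s>2$. There the diffusive part of $Q$ involves the moment of order $\kappa$, which \eqref{e:hydro} does not bound directly.
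\end{itemize}
This article gives a shorter proof of the last result.

\begin{remark}
Constants determined by $d$, $\gamma$, $s$, $b$ and the four numbers in \eqref{e:hydro} are called universal. The symbol $C_q$ stands for a constant that may also depend on $q$, and may change from line to line.
\end{remark}

\begin{theorem}\label{t:main}
Let $q\geq q_0:=2d+4+\frac{d\gamma}{2s}$. Let $f$ be a classical solution of \eqref{e:boltzmann} that satisfies \eqref{e:hydro} and
\begin{equation}\label{e:decay}
|v|^qf(t,x,v)\to0\quad\text{as }|v|\to\infty,\quad\text{uniformly in }(t,x)\in[0,1]\times\T^d .
\end{equation}
Then
\[
f(t,x,v)\leq C_q\,t^{-\frac q\gamma-\frac d{2s}}\,(1+|v|)^{-q}\qquad\text{on }(0,1]\times\T^d\times\R^d .
\]
The constant $C_q$ does not depend on the rate of convergence in \eqref{e:decay}.
\end{theorem}

This is \cite[Theorem 1.1]{CS}, with an explicit $q_0$ in place of one that depends on the constants in \eqref{e:hydro}. The statement in \cite{CS} also assumes that $K_0=\sup_{t,x}t^{\kappa/\gamma}\int f|v|^\kappa\dd v$ is finite. That quantity plays no role in our proof, and a bound for it follows from the theorem (see the end of Section \ref{s:proof}).

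\subsection{Related work}

Pointwise decay estimates go back to Carleman \cite{Car} and Arkeryd \cite{Ark} for the space homogeneous equation with cutoff, where comparison arguments were later developed in \cite{GPV}. For the inhomogeneous equation without cutoff, the method of evaluating $Q$ at a contact point with a barrier comes from \cite{Sil,IMS}. Further results include decay and continuation estimates for soft potentials \cite{HST}, and decay of order at most $d+1$ for weak solutions in bounded domains \cite{IL}.

The closest recent work is that of Golding, Henderson and Silvestre \cite{GHS}. They separate collisions involving small and large velocities at a contact point, and show that the dangerous nonlocal contributions have a favorable sign. They deduce that decay of high order $q$ is propagated while $\|(1+|v|)^{d+\gamma}f\|_{L^\infty}$ is integrable in time. Their threshold for $q$ is $d+\gamma+2$ for the Landau equation, and depends on $b$ for the Boltzmann equation. Our Proposition \ref{p:Q} is a sign estimate of the same kind, valid for every $q>d+\gamma+2$.

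Several of our ingredients are borrowed. Lemma \ref{l:rep} is a form of Carleman's representation \cite{Car} and of the change of variables in the cancellation lemma \cite{ADVW}; see also \cite{DM}. The idea of bounding one of $f(v')$, $f(v_*')$ pointwise and the other through its integrals is used in \cite{IMS,CS}. The inequality $\cos^p\alpha+\sin^p\alpha<1$ is the mechanism behind Povzner's moment estimates \cite{Pov}. Interpolating the $\kappa$ moment between the energy and a pointwise bound is the last step of \cite{CS}, following \cite{Sne}. Our contribution is the reduction described next, which replaces the term-by-term estimates of \cite{IMS,CS}.

\subsection{Proof strategy}

In \cite{CS}, the operator $Q(f,f)$ is split into six terms at a contact point. Each is estimated with explicit dependence on $q$ and $K_0$, so that the one negative term dominates for large $q$. A further argument then bounds $K_0$.

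We instead rescale the contact velocity to a unit vector $e$. By conservation of energy, at least one of $v'$, $v_*'$ is far from the origin, and we replace $f$ by the barrier there. This gives a bound that is linear in the remaining factor:
\[
Q(f,f)(e)\leq f(e)\int_{\R^d}f(z)\psi(z)\dd z ,
\]
with $\psi$ independent of $f$. The rescaled density is concentrated near the origin, so we need only a crude growth bound for $\psi$ and its limit at $z=0$. This limit can be computed exactly, and it is negative for all $q>d+\gamma+2$. Hence no constant has to be tracked in $q$. The $\kappa$ moment is estimated at the contact point itself, so there is no bootstrap in $K_0$.

\subsection{Organization of the paper}

Section \ref{s:prelim} contains a formula for $Q$ and the statement of the $L^\infty$ bound. Section \ref{s:max} selects the contact point, and Section \ref{s:Q} estimates $Q(f,f)$ there. Section \ref{s:proof} bounds the $\kappa$ moment and finishes the proof.

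\section{Preliminaries and known results}\label{s:prelim}

We parametrize collisions by the half-angle $\alpha=\theta/2$. Fix $v\in\R^d$. Let $\mu$ be the $O(d)$-invariant measure of total mass $|\Sph^{d-1}|$ on the set of orthonormal pairs $(n,\omega)$. Under $\mu$, each of the two vectors is distributed by surface measure, and the other is then uniform among the unit vectors orthogonal to it. For Borel functions $F,G\geq0$, set
\[
\Gamma_\alpha(F,G)=\int_0^\infty\!\!\int F(v_*')\,G(v')\dd\mu(n,\omega)\,r^{d+\gamma-1}\dd r,\qquad v_*'=v+(r\cos\alpha)n,\quad v'=v+(r\sin\alpha)\omega .
\]
For $z\neq v$ and $\tau>0$, let $A_\tau G(z)$ be the mean value of $G(v+h)$ over the $(d-2)$-dimensional sphere
\[
\{h:\ h\perp z-v,\ \ |h|=\tau|z-v|\},
\]
which consists of two points when $d=2$.

\begin{lemma}\label{l:rep}
There is a function $\beta$ on $(0,\pi/4)$, depending only on $d$ and $b$, such that $0<\beta(\alpha)\leq C\alpha^{-1-2s}$ and
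\begin{equation}\label{e:rep}
Q(f,f)(v)=\lim_{\varepsilon\to0}\int_\varepsilon^{\pi/4}\Big(\Gamma_\alpha(f,f)-f(v)\int_{\R^d}f(z)|z-v|^\gamma\dd z\Big)\beta(\alpha)\dd\alpha .
\end{equation}
Moreover,
\begin{align}
\Gamma_\alpha(F,G)&=(\cos\alpha)^{-d-\gamma}\int_{\R^d}F(z)\,|z-v|^\gamma A_{\tan\alpha}G(z)\dd z \label{e:cos}\\
&=(\sin\alpha)^{-d-\gamma}\int_{\R^d}G(z)\,|z-v|^\gamma A_{\cot\alpha}F(z)\dd z . \label{e:sin}
\end{align}
\end{lemma}

\begin{proof}
The map $\sigma\mapsto-\sigma$ exchanges $v'$ and $v_*'$. We may therefore restrict \eqref{e:Q} to $\theta<\pi/2$, after replacing $b(\cos\theta)$ by $b(\cos\theta)+b(-\cos\theta)$.

Write $v-v_*=rk$ with $|k|=1$. The pairs $(k,\sigma)$ that form the angle $\theta=2\alpha$ are parametrized by orthonormal pairs $(n,\omega)$ through
\[
k=-(\cos\alpha)n-(\sin\alpha)\omega,\qquad \sigma=-(\cos\alpha)n+(\sin\alpha)\omega .
\]
Then $v_*'=v-\frac r2(k+\sigma)$ and $v'=v+\frac r2(\sigma-k)$ are the points in the definition of $\Gamma_\alpha$. The parametrization commutes with $O(d)$, which acts transitively on orthonormal pairs. Thus $\mathrm{d}k\dd\sigma=|\Sph^{d-2}|(\sin\theta)^{d-2}\dd\theta\dd\mu$, and \eqref{e:rep} holds with
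\[
\beta(\alpha)=2|\Sph^{d-2}|(\sin2\alpha)^{d-2}\big(b(\cos2\alpha)+b(-\cos2\alpha)\big).
\]
Finally, \eqref{e:cos} and \eqref{e:sin} are the definition of $\Gamma_\alpha$ written in the variables $z=v+(r\cos\alpha)n$ and $z=v+(r\sin\alpha)\omega$, respectively.
\end{proof}

The one result that we use without proof is Silvestre's bound. It is the same outside estimate as in \cite{CS}, and it gives no decay in $v$.

\begin{proposition}[{\cite[Theorems 1.2 and 7.3]{Sil}}]\label{p:Linfty}
Let $\gamma\in(0,2)$ and $s\in(0,1)$. There is a universal $N_0$ such that every classical solution of \eqref{e:boltzmann} satisfying \eqref{e:hydro} obeys
\[
f(t,x,v)\leq N_0\,t^{-\frac d{2s}}\qquad\text{on }(0,1]\times\T^d\times\R^d .
\]
\end{proposition}

The statements in \cite{Sil} do not display the value of the time exponent. It is made explicit in \cite[Theorem 4.1]{IMS}; see also \cite[Theorem 1.1]{OS}, which states the same rate in bounded domains for all $\gamma\leq2$ with $\gamma+2s>0$.

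\section{Maximum point argument}\label{s:max}

Let $f$ and $q$ be as in Theorem \ref{t:main}, and define
\[
U(t,x,v)=t^a|v|^qf(t,x,v),\qquad a=\frac q\gamma+\frac d{2s}.
\]
The function $U$ is continuous and not identically zero. By \eqref{e:decay}, it attains a positive maximum over $[0,1]\times\T^d\times\R^d$. Let $(t,x,v)$ be a maximum point, so that $t>0$, $v\neq0$ and $f(t,x,v)>0$. Omitting $(t,x)$ from the notation, we have
\begin{equation}\label{e:touch}
|z|^qf(z)\leq|v|^qf(v)\qquad\text{for all }z\in\R^d .
\end{equation}
At this point $\nabla_xU=0$ and $\partial_tU\geq0$, so the equation gives
\begin{equation}\label{e:lower}
Q(f,f)(v)\geq-\frac at\,f(v).
\end{equation}
Also, by Proposition \ref{p:Linfty},
\begin{equation}\label{e:maxU}
\max U=t^{\frac d{2s}}f(v)\,\big(t|v|^\gamma\big)^{q/\gamma}\leq N_0\big(t|v|^\gamma\big)^{q/\gamma}.
\end{equation}
It therefore suffices to bound $t|v|^\gamma$. We do so by comparing \eqref{e:lower} with an upper bound for $Q(f,f)(v)$.

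\section{Estimating $Q(f,f)$}\label{s:Q}

The following estimate concerns functions of the velocity alone, and does not use \eqref{e:hydro}.

\begin{proposition}\label{p:Q}
Let $q>d+\gamma+2$. There are $c,C>0$, depending only on $d$, $\gamma$, $s$, $b$ and $q$, with the following property. If a continuous function $f\geq0$ on $\R^d$ satisfies \eqref{e:touch} at some $v\neq0$ where $Q(f,f)(v)$ exists, then
\begin{equation}\label{e:key}
Q(f,f)(v)\leq f(v)\,|v|^\gamma\int_{\R^d}f(z)\Big(-c+C\,\frac{|z|^\kappa}{|v|^\kappa}\Big)\dd z .
\end{equation}
\end{proposition}

\begin{proof}
The integral is finite because $q>d+\kappa$. If we replace $f$ by $\lambda^df(\lambda\,\cdot)$ and $v$ by $v/\lambda$, then \eqref{e:touch} is preserved and both sides of \eqref{e:key} are multiplied by $\lambda^{d-\gamma}$. After a rotation, we may therefore assume that $v=e:=(1,0,\dots,0)$. Set
\[
\Phi(z)=\min\big(|z|^{-q},2^q\big),\qquad p=q-d-\gamma>2 .
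\]

\smallskip
\emph{Step 1: a bound that is linear in $f$.} By \eqref{e:touch}, $f\leq f(e)\Phi$ outside $B_{1/2}$. Since $|v'|^2+|v_*'|^2=1+|v_*|^2\geq1$, the points $v'$ and $v_*'$ cannot both lie in $B_{1/2}$. Hence
\[
f(v_*')f(v')\leq f(e)\Big(f(v_*')\,\Phi(v')+\Phi(v_*')\,(\mathbf 1_{B_{1/2}}f)(v')\Big).
\]
We insert this in \eqref{e:rep}, using \eqref{e:cos} for the first product and \eqref{e:sin} for the second. The expression in parentheses in \eqref{e:rep} is then at most $f(e)\int f(z)|z-e|^\gamma J(z,\alpha)\dd z$, where
\[
J(z,\alpha)=\big[(\cos\alpha)^{-d-\gamma}A_{\tan\alpha}\Phi(z)-1\big]+\mathbf 1_{B_{1/2}}(z)\,(\sin\alpha)^{-d-\gamma}A_{\cot\alpha}\Phi(z).
\]

\smallskip
\emph{Step 2: a crude bound.} We claim that for $0<\alpha<\pi/4$,
\begin{equation}\label{e:J}
|J(z,\alpha)|\leq C\min\big(1,\ \alpha^2(1+|z|)^2\big).
\end{equation}
The function $\Phi$ is bounded, is smooth near $e$, and equals $1$ at $e$. Thus
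\[
|\Phi(e+h)+\Phi(e-h)-2|\leq C\min(1,|h|^2).
\]
The sphere defining $A_\tau$ is symmetric under $h\mapsto-h$, so $|A_\tau\Phi(z)-1|\leq C\min(1,\tau^2|z-e|^2)$. As $(\cos\alpha)^{-d-\gamma}=1+O(\alpha^2)$, the bracket in $J$ satisfies \eqref{e:J}. In the other term, $|z|<1/2$ gives $|h|=|z-e|\cot\alpha\geq\frac12\cot\alpha$. Since $\Phi(e+h)\leq4^q|h|^{-q}$ for all $h\neq 0$, that term is at most $C\alpha^p\leq C\alpha^2$. This proves \eqref{e:J}.

Now $\int_0^\infty\min(1,\lambda^2\alpha^2)\,\alpha^{-1-2s}\dd\alpha=C\lambda^{2s}$ for $\lambda>0$, and therefore
\begin{equation}\label{e:growth}
|z-e|^\gamma\int_0^{\pi/4}|J(z,\alpha)|\,\beta(\alpha)\dd\alpha\leq C(1+|z|)^\kappa .
\end{equation}
Dominated convergence and Fubini's theorem allow us to let $\varepsilon\to0$ in \eqref{e:rep}, and we obtain
\begin{equation}\label{e:psi}
Q(f,f)(e)\leq f(e)\int_{\R^d}f(z)\psi(z)\dd z,\qquad \psi(z):=|z-e|^\gamma\int_0^{\pi/4}J(z,\alpha)\,\beta(\alpha)\dd\alpha .
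\end{equation}

\smallskip
\emph{Step 3: the sign at the origin.} If $h\perp z-e$, then $|e+h|^2=1+|h|^2+2h\cdot z$. Hence, for each fixed $\tau>0$, we have $A_\tau\Phi(z)\to(1+\tau^2)^{-q/2}$ as $z\to0$. This limit equals $\cos^q\alpha$ for $\tau=\tan\alpha$, and $\sin^q\alpha$ for $\tau=\cot\alpha$. By \eqref{e:J} and dominated convergence,
\[
\lim_{z\to0}\psi(z)=\int_0^{\pi/4}\big(\cos^p\alpha+\sin^p\alpha-1\big)\beta(\alpha)\dd\alpha<0,
\]
because $p>2$. So there are $c,\delta>0$ such that $\psi\leq-c$ on $B_\delta$. Outside $B_\delta$, \eqref{e:growth} gives $\psi(z)+c\leq C|z|^\kappa$. Thus $\psi(z)\leq-c+C|z|^\kappa$ for all $z\neq e$. Since $\psi$ depends only on $d$, $\gamma$, $s$, $b$ and $q$, so do $c$ and $C$, and \eqref{e:key} follows from \eqref{e:psi}.
\end{proof}

\section{Bound on the $\kappa$ moment and conclusion of the proof}\label{s:proof}

The positive term in \eqref{e:key} is controlled by the energy and the barrier.

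\begin{lemma}\label{l:moment}
Let $q\geq q_0$ and $R\geq1$. If $\int f|z|^2\dd z\leq E_0$ and $0\leq f(z)\leq NR^{q+\frac{d\gamma}{2s}}|z|^{-q}$, then
\[
\int_{\R^d}f(z)|z|^\kappa\dd z\leq(E_0+C_qN)\,R^{2\kappa-4}.
\]
\end{lemma}

\begin{proof}
The region $|z|\leq R^2$ contributes at most $E_0R^{2(\kappa-2)}$. The region $|z|>R^2$ contributes at most
\[
NR^{q+\frac{d\gamma}{2s}}\int_{|z|>R^2}|z|^{\kappa-q}\dd z=C_qN\,R^{\frac{d\gamma}{2s}+2d+2\kappa-q}=C_qN\,R^{2\kappa-4+q_0-q}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $(t,x,v)$ be the maximum point from Section \ref{s:max}, and put $R=|v|$ and $Y=tR^\gamma$. We claim that $Y\leq C_q$.

We may assume $Y\geq1$. Then $R^\gamma\geq1/t\geq1$, and Proposition \ref{p:Linfty} gives $f(v)\leq N_0R^{\frac{d\gamma}{2s}}$. By \eqref{e:touch}, Lemma \ref{l:moment} applies with $N=N_0$. Since $q_0>d+\gamma+2$, we can combine it with \eqref{e:lower}, Proposition \ref{p:Q} and the lower bound on the mass:
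\[
-\frac at\leq\frac{Q(f,f)(v)}{f(v)}\leq R^\gamma\big(-c\,m_0+C_qR^{\kappa-4}\big).
\]
Dividing by $R^\gamma$, and using $\kappa<4$ and $R^\gamma\geq Y$, we get
\[
c\,m_0\leq a\,Y^{-1}+C_q\,Y^{-(4-\kappa)/\gamma}.
\]
The right-hand side tends to $0$ as $Y\to\infty$, which proves the claim.

By \eqref{e:maxU}, it follows that $|v|^qf\leq C_qt^{-a}$ on all of $(0,1]\times\T^d\times\R^d$. Proposition \ref{p:Linfty} also gives $f\leq N_0t^{-a}$ there. The theorem follows from $(1+|v|)^q\leq2^q(1+|v|^q)$.
\end{proof}

\begin{remark}
Applying Theorem \ref{t:main} with $q=q_0$ and then Lemma \ref{l:moment} with $R=t^{-1/\gamma}$ gives
\[
\int_{\R^d}f(t,x,v)|v|^\kappa\dd v\leq C\,t^{-(2\kappa-4)/\gamma}\leq C\,t^{-\kappa/\gamma}
\]
with $C$ universal. This recovers the bound on $K_0$ from \cite{CS}.
\end{remark}

\begin{remark}
The hypothesis $\kappa>2$ was used only in Lemma \ref{l:moment}. If $\gamma>0$ and $\kappa\leq2$, which is the setting of the generation result in \cite{IMS}, the $\kappa$ moment is at most $M_0+E_0$. The same proof then gives the conclusion of Theorem \ref{t:main} for every $q>d+\gamma+2$.
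\end{remark}

\end{document}
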